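# Closed-Form Recovery Dynamics of Superconducting Qubits After Ionizing Radiation Events

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the recovery of a transmon after an ionizing radiation event from the energy-resolved quasiparticle kinetic equation, replacing the two exponentials fitted to recent microsecond-resolution data. For the full BCS phonon-emission rate, we prove a ceiling on the hot quasiparticle population. We show that after prompt injection the qubit excitation rate decays as $t^{-1/2}e^{-(s+\lambda_q)t}$, where $s$ is the trapping rate and $\lambda_q$ is the phonon-emission rate one qubit energy above the gap. When the qubit energy is small compared with the gap, the relaxation and excitation responses become independent of the injection spectrum, and we obtain both in closed form. The two traces then determine the trapping rate, the cooling rate, and the time profile of the quasiparticle source uniquely. As a leading-order estimate with tabulated aluminum parameters, the reported recovery times of 13 and 8.3 μs imply a trapping time of 4–10 μs and a source with a mean delay of at least 3 μs.

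## I. Introduction

Ionizing radiation creates bursts of quasiparticles (QPs) that cause correlated errors in superconducting qubits [1,2]. Yang et al. [3] resolved these bursts to 1 μs by triggering on kinetic inductance detectors on the qubit chip. They fitted the enhanced relaxation to an exponential with time constant $13\pm1$ μs, which they identified with QP trapping. They fitted the enhanced excitation to a second exponential, with time constant $8.3^{+1.7}_{-1.2}$ μs, and gave only a qualitative account of it.

Recovery is usually modeled by rate equations for QP densities [4–6]. An equation for the density alone does not describe excitation, which requires QPs at least one qubit energy above the gap. It also cannot separate trapping from slow injection. In $\dot x=S-sx$, the trace $e^{-t/\tau}$ is produced for every $s\ge1/\tau$ by the source $S=\delta(t)+(s-1/\tau)e^{-t/\tau}$.

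Energy-resolved treatments have mostly addressed the steady state. Martinis et al. [7] and Wenner et al. [8] computed it numerically, and Ref. [8] found that the resulting qubit excitation is insensitive to the injection energy. Catelani and Basko [9] found a stationary power-law spectrum. The closest work to ours is that of Kurilovich et al. [10], who attributed the duration of error bursts in gap-engineered qubits to QP cooling. They observed that the near-gap kinetic equation has a scaling solution, and they solved the equation numerically.

Here, we prove that the scaling solution is the near-gap limit of the full equation for every regular injection spectrum, and we obtain it in closed form. We also derive a ceiling and a late-time law that need no near-gap approximation. Finally, we show that the relaxation and excitation traces together remove the ambiguity between trapping and injection. We report no new data and do not address the two-level-system measurements of Ref. [3].

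## II. Model & Observables

We measure energies in units of the gap $\Delta$. We write $\varepsilon=E-1$, $\Omega=hf_q/\Delta$, and $E_q=1+\Omega$. A QP at energy $E$ emits a phonon and lands at $E'<E$ with rate density [11]

$$
w(E,E')=\kappa\,(E-E')^n\,\frac{E'-1/E}{\sqrt{E'^2-1}} .\tag{1}
$$

The total emission rate is $\lambda(E)=\int_1^E w(E,E')\,dE'$, and $\lambda_q=\lambda(E_q)$. The standard case is $n=2$, with $\kappa=(\Delta/k_BT_c)^3/\tau_0$ and $\tau_0$ the electron-phonon time. Disorder can give $n=3$ [12]. The derivations hold for any integer $n\ge2$, and quoted numbers are for $n=2$.

The QP density per unit energy, normalized to the Cooper-pair density, obeys

$$
\partial_t x(E,t)=S(t)\nu(E)-[s+\lambda(E)]\,x(E,t)+\int_E^\infty w(E',E)\,x(E',t)\,dE' .\tag{2}
$$

The source $S\ge0$ is arbitrary, with finite total $X=\int S\,dt$ and finite mean time $\tau_S$. The injection spectrum $\nu$ is a probability density that is continuous for $E>1$, has bounded support, and is $O(\varepsilon^{-1/2})$ at the gap edge.

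Equation (2) assumes dilute QPs, uniform leads with equal gaps, energy-independent trapping, and a cold phonon bath. The peak density in Ref. [3] is $85\ \mu\mathrm m^{-3}$, or about $2\times10^{-5}$ per Cooper pair. With the recombination coefficient $1/(88\ \mathrm{ns})$ of Ref. [10], recombination is then about 300 times slower than the observed recovery, and we omit it.

The QP-induced qubit rates are $\Gamma_{\downarrow,\uparrow}=\gamma\int h_{\downarrow,\uparrow}\,x\,dE$ [8,13], where $\gamma=\Delta\sqrt{2\Omega}/\pi\hbar$ and

$$
h_{\downarrow,\uparrow}(E)=\sqrt{\frac\Omega2}\;\frac{E\pm\Omega+1/E}{\sqrt{(E\pm\Omega)^2-1}} .\tag{3}
$$

The weight $h_\uparrow$ is zero below $E_q$. Let $P(E,t)$ solve Eq. (2) with $s=0$ and $S=\delta(t)$, and define $K_{\downarrow,\uparrow}(t)=\int h_{\downarrow,\uparrow}P\,dE$. By linearity,

$$
\Gamma_{\downarrow,\uparrow}(t)=\gamma\int_0^t S(t-t')\,e^{-st'}K_{\downarrow,\uparrow}(t')\,dt' .\tag{4}
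$$

The same equation holds for rates averaged over events, with timing jitter absorbed into $S$.

## III. Quasiparticle Cooling

Our first result holds for the full rate (1) and every $\Omega$. At all energies and times (Appendix A),

$$
P(E,t)\le\left[\nu(E)+\frac{E}{E^2-1}\right]e^{-\lambda(E)t}.\tag{5}
$$

The second term bounds all QPs that have cascaded down to $E$, whatever their initial energy. If $\nu$ has any weight above $E_q$, the excitation response at late times is

$$
K_\uparrow(t)\sim\frac{2+\Omega}{2+2\Omega}\,\big[\nu(E_q)+c(E_q)\big]\sqrt{\frac{\pi\Omega}{\lambda'(E_q)\,t}}\;e^{-\lambda_qt},\tag{6}
$$

where $0<c(E_q)\le E_q/(E_q^2-1)$. After prompt injection, the excitation rate therefore decays as $t^{-1/2}e^{-(s+\lambda_q)t}$. The injection spectrum affects only the amplitude.

Our second result is the full time dependence near the gap. There $\lambda\propto\varepsilon^\alpha$ with $\alpha=n+3/2$, and each emission multiplies $\varepsilon$ by a random factor $U$ with density

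$$
g(U)\propto(1-U)^n(1+U)\,U^{-1/2},\qquad 0<U<1 .\tag{7}
$$

Let $m(q)=\mathbb E\,U^q$ and $\mu=-\mathbb E\ln U$. For every admissible $\nu$ and every $z>0$ (Appendix B),

$$
\lim_{\varepsilon\to0}\ \varepsilon\,P\big(E,\,z/\lambda(E)\big)=\frac{G(z)}{\mu},\tag{8}
$$

where $G$ is a probability density that does not depend on $\nu$.

For $n=2$, $G$ is a Meijer function and its Laplace transform $\Phi$ is hypergeometric (Appendix C):

$$
G(z)=C\;G^{4,0}_{3,4}\!\left(z\,\middle|\,\begin{matrix}b_1,\,b_2,\,b_3\\ \frac17,\,\frac37,\,\frac57,\,1\end{matrix}\right),\tag{9}
$$

$$
\Phi(r)={}_4F_3\!\left(\tfrac87,\tfrac{10}7,\tfrac{12}7,2;\ 1+b_1,1+b_2,1+b_3;\ -r\right).\tag{10}
$$

Here $b_1\approx0.5275$ and $b_{2,3}\approx0.8791\pm0.2341i$ are the roots of

$$
b^3-\tfrac{16}7b^2+\tfrac{86}{49}b-\tfrac{599}{1372}=0,
$$

and $C=\prod_{j\ge1}[1-m(\alpha j)]^{-1}\approx1.031$. Appendix C gives the formula for general $n$.

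In the limit $\Omega\to0$ at fixed $z=\lambda_qt$, the two responses converge to

$$
k_\downarrow(z)=\frac1\mu\int_0^\infty\frac{G(zu^\alpha)\,du}{u\sqrt{u+1}},\qquad
k_\uparrow(z)=\frac1\mu\int_1^\infty\frac{G(zu^\alpha)\,du}{u\sqrt{u-1}} .\tag{11}
$$

These functions have no adjustable parameters. The product $e^zG(z)$ increases to $C$, so $k_\uparrow\sim0.342\,z^{-1/2}e^{-z}$. The same limit shows that the cascade term in Eq. (5) is within a factor $\mu/2C\approx1.38$ of the best possible near the gap.

The solution has a simple reading. The mean time a QP spends at energy $E$ is $1/\lambda(E)$, and the mean time it takes to arrive there is only $d/\lambda(E)$, with $d=m(\alpha)/[1-m(\alpha)]\approx0.022$. The cascade fills the energies above threshold almost at once, and each energy then empties at its own rate. Integrating Eq. (8) over time recovers the $\varepsilon^{-4}$ occupation of Ref. [9].

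**Table I.** Constants of the near-gap solution. Here $\bar y=B(2\alpha+\frac12,\frac12)/B(\alpha+\frac12,\frac12)$, with $B$ the beta function.

| $n$ | $\alpha$ | $\mu$ | $d$ | $\bar y$ |
|---|---|---|---|---|
| 2 | 7/2 | 599/210 | 11/501 | 0.720 |
| 3 | 9/2 | 200/63 | 7/1273 | 0.717 |

## IV. Recovery Dynamics

We characterize each measured trace by its area $A=\int\Gamma\,dt$ and its centroid $\tau=\int t\,\Gamma\,dt/A$. For an exponential trace, the centroid is the time constant. With a hat denoting the Laplace transform, Eq. (4) gives

$$
A_{\downarrow,\uparrow}=\gamma X\hat K_{\downarrow,\uparrow}(s),\qquad
\tau_{\downarrow,\uparrow}=\tau_S+t_{\downarrow,\uparrow},\qquad
t_{\downarrow,\uparrow}=-\partial_s\ln\hat K_{\downarrow,\uparrow}(s).\tag{12}
$$

The source cancels from the area ratio $Q=A_\uparrow/A_\downarrow$ and from the lag $D=\tau_\downarrow-\tau_\uparrow$. In the limit (11), with $\sigma=s/\lambda_q$ and $R=\hat k_\uparrow/\hat k_\downarrow$,

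$$
Q=R(\sigma),\qquad sD=\frac{d\ln R}{d\ln\sigma}.\tag{13}
$$

Our third result is that $R'(\sigma)>0$ for all $\sigma>0$ (Appendix D). The area ratio therefore fixes $\sigma$, and the lag then fixes $s$ and $\lambda_q$ separately. The source follows from $\hat S(p)=\hat\Gamma_\downarrow(p)/[\gamma\hat K_\downarrow(p+s)]$. This inversion needs no model of phonon transport and no value of $\tau_0$.

The same limit gives elementary bounds:

$$
\frac1s\le t_\downarrow\le\Big(1+\frac1{2\alpha}\Big)\frac1s,\qquad
0<t_\uparrow\le\frac{1}{s+\lambda_q/\bar y}+\frac{d\,\bar y}{\lambda_q}.\tag{14}
$$

The bound $t_\downarrow\ge1/s$ holds at every $\Omega$, so the relaxation centroid can only overestimate the trapping time. For $n=2$ we also have

$$
\frac{e^{-d\sigma}}{1+\bar y\sigma}\le\frac{599}{192}\,\frac Q\sigma\le\Big(1-\frac{\bar y\sigma}{1+\sigma}\Big)\sqrt{1+0.403\,\sigma^{2/7}} .\tag{15}
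$$

We now apply these bounds to Ref. [3], taking the fitted time constants as centroids. For $n=2$ and $\xi=\sqrt{E^2-1}$, Eq. (1) integrates to

$$
\lambda(E)=\kappa\Big[\tfrac13\xi^3+\tfrac52\xi-\big(2E+\tfrac1{2E}\big)\operatorname{arccosh}E\Big].
$$

We use $\Delta=180\ \mu\mathrm{eV}=1.764\,k_BT_c$, $\tau_0=438$ ns [11], and $f_q=11$ GHz. These give $\Omega=0.253$ and $1/\lambda_q=14.0$ μs.

Suppose first that injection is prompt, so $\tau_S=0$. With $\tau_\downarrow=13$ μs, Eq. (14) places $1/s$ between 11.3 and 13 μs and requires $\tau_\uparrow\le5.9$ μs. Equation (15) predicts $0.18<Q<0.29$. The measured $\tau_\uparrow$ exceeds the bound by two of its quoted standard errors. A prompt source could produce 8.3 μs only if $1/\lambda_q$ exceeded 27 μs, about twice the tabulated value.

Now let the source be arbitrary, and write $T=1/s$. With times in μs, Eq. (14) gives

$$
\frac{T^2}{T+10.08}-0.22\le D<\frac87\,T .\tag{16}
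$$

The central value $D=4.7$ μs yields $4.1\ \mu\mathrm s<T<10\ \mu\mathrm s$. It follows that $t_\uparrow<5.3$ μs and hence $\tau_S>3$ μs. Raising $D$ by one standard error, to 6.3 μs, moves the upper limit on $T$ to 12 μs.

Faster trapping also means that more QPs were injected than the peak of the trace shows. Since $k_\downarrow\le1$, we have $X\ge sA_\downarrow/\gamma$. The reported peak of $240\ \mu\mathrm m^{-3}/\mathrm{MeV}$ thus corresponds to a total injection of at least $310\ \mu\mathrm m^{-3}/\mathrm{MeV}$ at the central values.

These device numbers are estimates, and they do not exclude prompt injection. We have not bounded the corrections to Eq. (11) at $\Omega=0.25$, although we use the exact $\lambda_q$. Fitted time constants only approximate centroids, and the largest events can saturate a 1-μs qubit measurement. Unequal gaps would lower the excitation threshold in one lead, and a warm substrate [14] would prolong the excitation signal. Measuring the areas and centroids of unsaturated traces would give $\lambda_q$ directly through Eq. (13) and would test the model.

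The results also apply to gap-engineered junctions [6,10] when Eq. (2) describes the low-gap lead. Relaxation from that lead has an inverse-square-root threshold at $E=1+\delta\Delta/\Delta-\Omega$, where $\delta\Delta$ is the gap difference. Equation (5) then bounds the relaxation burst. Its near-gap shape is $k_\uparrow$, with $\lambda_q$ replaced by the emission rate at that threshold.

## V. Conclusion

We have solved for the response of a transmon to a burst of hot QPs that cool and are trapped. The ceiling (5) and the late-time law (6) hold for the full BCS rate. In the near-gap limit, both traces are known in closed form and are independent of the injection spectrum.

The excitation trace supplies the information that the relaxation trace lacks: together they separate the lifetime of QPs from the duration of their source. Applying this separation to niobium-based and all-aluminum devices would test whether niobium speeds recovery by trapping QPs, as Ref. [3] proposes, or by shortening the phonon burst.

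## Appendix A: Ceiling and Late-Time Decay

For $E'\ge E$, let $W(E',E)=\int_1^Ew(E',E'')\,dE''$ be the rate of falling from $E'$ to below $E$. Thus $W(E,E)=\lambda(E)$. We first show that

$$
W(E',E)-\lambda(E)\ge\frac{E^2-1}{E}\,w(E',E).\tag{A1}
$$

Take $n=2$ and $\kappa=1$, and put $E=\cosh\eta$ and $\xi=\sinh\eta$. Then $W=\int_0^\eta F(E',\cosh\eta')\,d\eta'$, where $F(E',v)=(E'-v)^2(v-1/E')$ is nonnegative and increasing in $E'$. Direct integration and expansion give

$$
\frac{W-\lambda}{E'-E}=E'\xi-2\eta+\frac{\eta+\xi E}{2E'E},\qquad
\frac{\xi^2w}{E\,(E'-E)}=E'\xi-\frac\xi E-\xi E+\frac\xi{E'} .
$$

The first expression minus the second is

$$
\xi E+\frac\xi E-2\eta-\frac{\xi E-\eta}{2E'E}.
$$

This increases with $E'$, because $\xi E>\eta$. At $E'=E$ it equals $\partial_{E'}W\ge0$. This proves (A1) for $n=2$.

For $n>2$ and $1\le v\le E$,

$$
(E'-v)^{n-2}F(E',v)-(E-v)^{n-2}F(E,v)\ge(E'-E)^{n-2}\,[F(E',v)-F(E,v)].
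$$

Integrating over $\eta'$ reduces (A1) to the case $n=2$.

Now define the arrival flux $J(E,t)=\int_E^\infty w(E',E)P(E',t)\,dE'$. The kinetic equation gives

$$
P(E,t)=[\nu(E)+c(E,t)]\,e^{-\lambda(E)t},\qquad c(E,t)=\int_0^te^{\lambda(E)t'}J(E,t')\,dt' .\tag{A2}
$$

The fraction of QPs above $E$ is $N(t)=\int_E^\infty P\,dE'$, and it obeys $\dot N=-\int_E^\infty WP\,dE'$. By (A1),

$$
\frac{d}{dt}\big[e^{\lambda(E)t}N\big]\le-\frac{E^2-1}{E}\,e^{\lambda(E)t}J .
$$

Since $0\le N\le1$, integration gives $c(E,t)\le E/(E^2-1)$. This is Eq. (5).

The function $c(E,t)$ is continuous in $E$ and increases in $t$ to a limit $c(E)$. The limit is positive if $\nu$ has weight above $E$. Inserting Eq. (5) into $J$ gives

$$
c(E)-c(E,t)\le\int_E^{E_{\max}}w(E',E)\Big[\nu(E')+\frac{E'}{E'^2-1}\Big]\frac{e^{-[\lambda(E')-\lambda(E)]t}}{\lambda(E')-\lambda(E)}\,dE',
$$

where $E_{\max}$ is the top of the support of $\nu$. Because $w=O((E'-E)^2)$ and $\lambda'>0$, the right side is $O(t^{-2})$ uniformly near $E_q$. Hence $c(E)$ is continuous there.

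At threshold,

$$
h_\uparrow\sim\frac{2+\Omega}{2+2\Omega}\sqrt{\frac{\Omega}{E-E_q}} .
$$

Laplace's method applied to $\int h_\uparrow P\,dE$, with $P$ from (A2), gives Eq. (6).

## Appendix B: Near-Gap Limit

Let $E_0>E_1>\cdots$ be the successive energies of one QP, with $E_0$ drawn from $\nu$. Let $E_*$ be the last of these above $E$. The holding times are exponential, so for $r\ge0$ and $\lambda=\lambda(E)$,

$$
(1+r)\,\varepsilon\lambda\hat P(E,r\lambda)=\varepsilon\nu(E)+\mathbb E\left[\varepsilon\,\frac{w(E_*,E)}{W(E_*,E)}\prod_{E_j>E}\frac1{1+r\lambda/\lambda(E_j)}\right].\tag{B1}
$$

The bracket is defined to be zero if $E_0<E$. By (A1) it never exceeds 1. The term $\varepsilon\nu$ vanishes as $\varepsilon\to0$.

**Reduction to a scale-invariant cascade.** Uniformly in $0<\varepsilon'<\varepsilon$, we have $w=w_0[1+O(\varepsilon)]$, where

$$
w_0=\frac{\kappa}{\sqrt2}\,(\varepsilon-\varepsilon')^n(\varepsilon+\varepsilon')\,\varepsilon'^{-1/2}.
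$$

Under $w_0$, the ratios $U_j=\varepsilon_j/\varepsilon_{j-1}$ are independent with density (7).

Fix a small $\delta$. The true cascade falls below $\varepsilon=\delta$ after finitely many steps. From then on, its step law differs from that of $w_0$ by $O(\varepsilon_j)$ in total variation. The expected sum of these $\varepsilon_j$ is $O(\delta)$, so the two cascades can be coupled to agree forever with probability $1-O(\delta)$.

When they agree, replacing $w$ by $w_0$ in (B1) changes $w/W$ and each ratio $\lambda/\lambda(E_j)$ by a factor $1+O(\delta)$. The finitely many factors from earlier steps tend to 1 as $\varepsilon\to0$. The bracket is bounded and $\delta$ is arbitrary, so it suffices to treat the $w_0$ cascade started at a fixed energy $\varepsilon_0$.

**Renewal limit.** Put $L=\ln(\varepsilon_0/\varepsilon)$, $L_0=0$, and $L_j=-\ln(U_1\cdots U_j)$. Summing over the number $k$ of emissions and reversing their order gives

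$$
\varepsilon\lambda\hat P(E,r\lambda)=\sum_{k\ge1}\mathbb E\Big[\delta(L-L_k)\prod_{j=0}^k\big(1+re^{-\alpha L_j}\big)^{-1}\Big].\tag{B2}
$$

The density of $L_1$ is continuous and decays exponentially. By the renewal density theorem [15], the summed density $\rho(L)$ of the $L_k$, $k\ge1$, is bounded and tends to $1/\mu$.

If we keep only the factors with $j\le M$, the sum (B2) tends to $\mu^{-1}\mathbb E\prod_{j\le M}(1+re^{-\alpha L_j})^{-1}$ as $L\to\infty$. The omitted factors change the sum by at most

$$
r\,\sup\rho\,\Big[e^{-\alpha L}+\sum_{j>M}m(\alpha)^j\Big].
$$

Letting $L\to\infty$ and then $M\to\infty$, we obtain

$$
\varepsilon\lambda\hat P(E,r\lambda)\to\frac{\Phi(r)}\mu,\qquad
\Phi(r)=\mathbb E\prod_{j\ge0}\frac1{1+re^{-\alpha L_j}} .\tag{B3}
$$

This $\Phi$ is the Laplace transform of $I=\sum_{j\ge0}e^{-\alpha L_j}e_j$, where the $e_j$ are independent unit exponentials. We define $G$ as the density of $I$, which is continuous.

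By (A2), $e^z\varepsilon P(E,z/\lambda)$ is bounded and nondecreasing in $z$. Helly's selection theorem and uniqueness of Laplace transforms then turn (B3) into Eq. (8), locally uniformly for $z>0$.

**Qubit responses.** Conditioning (B3) on $U_1$ gives

$$
(1+r)\,\Phi(r)=\mathbb E\,\Phi(rU^\alpha).\tag{B4}
$$

Subtract $\Phi(r)$, divide by $r$, and integrate. Frullani's formula gives $\int_0^\infty\Phi\,dr=\alpha\mu$. Equivalently, $\mu^{-1}\int_0^\infty G(zu^\alpha)\,du/u=1$.

Set $\varepsilon=\Omega u$. As $\Omega\to0$, the weights $h_{\downarrow,\uparrow}$ tend to $(u\pm1)^{-1/2}$ and $\lambda(E)/\lambda_q\to u^\alpha$. On the support of $P$, $h_\uparrow=O((u-1)^{-1/2})$ and $\lambda(E)/\lambda_q\ge\text{const}\times u^\alpha$. Equation (5) therefore permits dominated convergence for $K_\uparrow$.

For relaxation, write

$$
K_\downarrow=h_\downarrow(1)-\int[h_\downarrow(1)-h_\downarrow(E)]\,P\,dE .
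$$

The bracket is $O(\min(u,1))$, so dominated convergence applies again. With the normalization above, this gives Eq. (11). Both responses are uniformly bounded, so for fixed $\sigma>0$ their areas and centroids also converge.

## Appendix C: Closed Form

The variable $I$ is an exponential functional of a compound Poisson process. The moment recursion used below is standard for such functionals [16], and related hypergeometric solutions occur in fragmentation theory [17].

Two beta integrals give

$$
m(q)=\frac{2q+n+2}{n+2}\prod_{i=0}^{n+1}\frac{i+\frac12}{q+i+\frac12}.\tag{C1}
$$

The values of $\mu=-m'(0)$ and $d$ in Table I follow from this formula.

Define $a_i=(2i+1)/(2n+3)$ for $i=0,\dots,n+1$. Define $b_1,\dots,b_{n+1}$ by the polynomial identity

$$
j\prod_l(j+b_l)=\prod_i(j+a_i)-\Big(1+\frac{2n+3}{n+2}\,j\Big)\prod_ia_i .\tag{C2}
$$

Then $1-m(\alpha j)=j\prod_l(j+b_l)\big/\prod_i(j+a_i)$. For $n=2$, Eq. (C2) gives the cubic in Sec. III.

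All moments of $I$ are finite by Minkowski's inequality. Put $c_k=\mathbb E I^k/k!$. Comparing powers of $r$ in (B4) gives $c_k=c_{k-1}/[1-m(\alpha k)]$. In terms of rising factorials,

$$
\mathbb E\,I^k=\frac{\prod_i(1+a_i)_k}{\prod_l(1+b_l)_k}.\tag{C3}
$$

Since $m(q)=O(q^{-n-1})$, the $c_k$ converge to $C$. Thus $\Phi$ is analytic for $|r|<1$. It equals ${}_{n+2}F_{n+1}(1+a;1+b;-r)$ there, and by continuation for all $r\ge0$.

Equation (C2) implies $\sum_ia_i=\sum_lb_l$, so the limit of $c_k$ is also $C=\prod_l\Gamma(1+b_l)/\prod_i\Gamma(1+a_i)$. The Meijer function $G^{n+2,0}_{n+1,n+2}(z)$, with upper parameters $b_l$ and lower parameters $a_i$, has Mellin transform $\prod_i\Gamma(k+a_i)/\prod_l\Gamma(k+b_l)$ and behaves as $e^{-z}$ at large $z$. Multiplied by $C$, it has the moments (C3). Exponentially decaying functions with equal moments coincide, which proves Eq. (9).

## Appendix D: Areas and Centroids

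Write $\Phi(r)=\Psi(r)/(1+r)$, where $\Psi$ is the Laplace transform of $I-e_0$. The mean of $I-e_0$ is $\sum_{j\ge1}m(\alpha)^j=d$. Jensen's inequality and the log-convexity of Laplace transforms give

$$
e^{-dr}\le\Psi(r)\le1,\qquad 0\le-\Psi'/\Psi\le d .\tag{D1}
$$

**Logarithmic slope.** Let $\ell(r)=-r\Phi'(r)/\Phi(r)$. We show that $\ell$ is strictly increasing and that

$$
\ell(r)\le1+\frac1{2\alpha}.\tag{D2}
$$

The step $v=-\ln U$ has density proportional to $(1-e^{-v})^{n-1}(1-e^{-2v})e^{-v/2}$, which is log-concave. Each factor in (B3) is jointly log-concave in $\ln r$ and the steps. Prékopa's theorem [18] states that marginals of log-concave functions are log-concave. Applying it to finite products and taking the limit shows that $\ln\Psi$ is concave in $\ln r$. The factor $1/(1+r)$ then makes $\ell$ strictly increasing.

By (B4), $(1+r)\Phi(r)\ge\Phi(1)\Pr(U^\alpha<1/r)$. The right side is at least a constant times $r^{-1/2\alpha}$ at large $r$. An increasing $\ell$ that violated (D2) would contradict this lower bound.

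**Monotonicity of $R$.** Let $H_\downarrow=(u+1)^{-1/2}$. Let $H_\uparrow=(u-1)^{-1/2}$ for $u>1$ and zero otherwise. Transforming Eq. (11) gives

$$
\mu\,\hat k_{\downarrow,\uparrow}(\sigma)=\int_0^\infty H_{\downarrow,\uparrow}(u)\,u^{-1-\alpha}\,\Phi(\sigma u^{-\alpha})\,du .\tag{D3}
$$

Let $\langle\cdot\rangle_{\downarrow,\uparrow}$ denote the average with the normalized integrand of (D3). Then

$$
s\,t_{\downarrow,\uparrow}=\langle\ell(\sigma u^{-\alpha})\rangle_{\downarrow,\uparrow}.\tag{D4}
$$

By (D2), the function $f(u)=u^{-1/2-\alpha}\Phi(\sigma u^{-\alpha})$ is nonincreasing. We can write

$$
\mu\hat k_\downarrow=\int_0^\infty\frac{f(u)\,du}{\sqrt{u(u+1)}},\qquad
\mu\hat k_\uparrow=\int_0^\infty\frac{f(u+1)\,du}{\sqrt{u(u+1)}},
$$

so $\hat k_\uparrow\le\hat k_\downarrow$.

It follows that $H_\downarrow/\hat k_\downarrow-H_\uparrow/\hat k_\uparrow$ is positive for $u<1$ and negative for $u>1$. The function $\ell(\sigma u^{-\alpha})-\ell(\sigma)$ has the same signs. Integrating their product against $u^{-1-\alpha}\Phi(\sigma u^{-\alpha})$ gives $\langle\ell\rangle_\downarrow>\langle\ell\rangle_\uparrow$. By (D4), this is $R'(\sigma)>0$.

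**Centroid bounds.** The upper bound on $t_\downarrow$ follows from (D2) and (D4). For the lower bound, note that $h_\downarrow$ decreases with energy and QPs only lose energy. Hence $K_\downarrow(t)$ is nondecreasing at every $\Omega$, and the centroid of $e^{-st}K_\downarrow$ is at least $1/s$.

For excitation, put $y=u^{-\alpha}$. Let $\mathbb E_0$ denote the average with weight proportional to $H_\uparrow u^{-1-\alpha}$, so that $\mathbb E_0y=\bar y$. By (D1) and (D4),

$$
\lambda_qt_\uparrow\le\frac{\mathbb E_0[Z(y)\,\Phi(\sigma y)]}{\mathbb E_0\,\Phi(\sigma y)},\qquad Z(y)=\frac y{1+\sigma y}+d\,y .
$$

The function $Z$ is increasing and concave, while $\Phi$ is decreasing. Chebyshev's covariance inequality bounds the ratio by $\mathbb E_0Z$, and Jensen's inequality bounds this by $Z(\bar y)$. This completes Eq. (14).

**Area bounds.** For $n=2$, $B(4,\frac12)/\mu=192/599$, so $\hat k_\uparrow=\frac{192}{599}\,\mathbb E_0\Phi(\sigma y)$. Using (D1) and the convexity of $1/(1+\sigma y)$ on $0\le y\le1$,

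$$
\frac{e^{-d\sigma}}{1+\sigma\bar y}\le\mathbb E_0\Phi(\sigma y)\le1-\frac{\sigma\bar y}{1+\sigma}.
$$

The quantity $\sigma\hat k_\downarrow$ is the mean of $(1+u)^{-1/2}$ under the probability density $\sigma u^{-1-\alpha}\Phi(\sigma u^{-\alpha})/\mu$. Since $\Phi(r)\le1/(1+r)$, the mean of $u$ under this density is at most

$$
\frac{\pi\,\sigma^{1/\alpha}}{\alpha\mu\sin(\pi/\alpha)}<0.403\,\sigma^{2/7}.
$$

Jensen's inequality gives $(1+0.403\,\sigma^{2/7})^{-1/2}\le\sigma\hat k_\downarrow\le1$. Dividing the bounds on $\hat k_\uparrow$ by those on $\hat k_\downarrow$ yields Eq. (15).

## References

1. M. McEwen et al., Nat. Phys. **18**, 107 (2022).
2. C. D. Wilen et al., Nature **594**, 369 (2021).
3. J. Yang et al., *High-Temporal-Resolution Measurements of the Impacts of Ionizing Radiation on Superconducting Qubits*, arXiv:2602.23544 (2026).
4. C. Wang et al., Nat. Commun. **5**, 5836 (2014).
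5. E. Celi et al., arXiv:2604.13176 (2026).
6. H. D. Pinckney et al., arXiv:2603.13460 (2026).
7. J. M. Martinis, M. Ansmann, and J. Aumentado, Phys. Rev. Lett. **103**, 097002 (2009).
8. J. Wenner et al., Phys. Rev. Lett. **110**, 150502 (2013).
9. G. Catelani and D. M. Basko, SciPost Phys. **6**, 013 (2019).
10. V. D. Kurilovich et al., *Correlated Error Bursts in a Gap-Engineered Superconducting Qubit Array*, arXiv:2506.18228 (2025).
11. S. B. Kaplan et al., Phys. Rev. B **14**, 4854 (1976).
12. Y. Savich, L. Glazman, and A. Kamenev, Phys. Rev. B **96**, 104510 (2017).
13. G. Catelani, R. J. Schoelkopf, M. H. Devoret, and L. I. Glazman, Phys. Rev. B **84**, 064517 (2011).
14. H. Nho et al., arXiv:2505.08104 (2025).
15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chap. XI.
16. J. Bertoin and M. Yor, Probab. Surv. **2**, 191 (2005).
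17. J. Bertoin and A. V. Gnedin, Electron. J. Probab. **9**, 575 (2004).
18. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
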